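\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}^d}
\newcommand{\st}{:\;}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\core}{core}

\title{The optimal Tverberg number for volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove three Tverberg-type results. First, any $2d(r-1)+1$ convex bodies of volume one in $\R^d$ can be split into $r$ parts whose convex hulls intersect in a set of volume at least $v(d,r)>0$, and this number of bodies is optimal for all $d$ and $r$. Second, for the same number of bodies, the intersection can be made to contain a homothet of one of them, with ratio depending only on $d$ and $r$. Finally, with $4dr$ bodies we obtain an explicit bound on the volume that does not depend on $r$.
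\end{abstract}
\maketitle

\section{Introduction}

Tverberg's theorem \cite{Tv} is one of the central results of combinatorial convexity; see \cite{BS} for a survey.

\begin{prp}[Tverberg's Theorem]
Any $(d+1)(r-1)+1$ points in $\R^d$ can be split into $r$ parts whose convex hulls have a common point.
\end{prp}

In a quantitative version, the points are replaced by large convex sets, and the convex hulls of the parts are required to have a large intersection. Such results were obtained by Sober\'on \cite{So} for the diameter and by Rolnick and Sober\'on \cite{RS} for the volume. Sarkar, Xue and Sober\'on \cite[Theorem 1.0.1]{SXS} proved the following by applying Tverberg's theorem in the space of ellipsoids.

\begin{prp}[Tverberg's Theorem for Volume]\label{prp:SXS}
Any $\bigl(\frac{d(d+3)}2+1\bigr)(r-1)+1$ convex bodies of volume one in $\R^d$ can be split into $r$ parts whose convex hulls intersect in a set of volume at least $d^{-d}$.
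\end{prp}

They also save $r-1$ bodies when $r$ is a prime power. Dillon \cite{Di} gave colorful versions and applications to selection theorems. In these volumetric results, the number of bodies is at least of order $d^2r$.

For Helly's theorem, in contrast, the right number has been known since the work of B\'ar\'any, Katchalski and Pach \cite{BKP}: it is $2d$. The same number of colors suffices in the colorful setting, as shown by Ivanov and Nasz\'odi \cite{IN} for the diameter and by Ivanov \cite{Iv} for the volume. Our first result determines the corresponding Tverberg number. Throughout, $d,r\geq2$ and $[n]=\{1,\dots,n\}$.

\begin{thm}[Volume Tverberg Theorem with $2d(r-1)+1$ Bodies]\label{thm:vol}
There is a constant $v(d,r)>0$ such that any $2d(r-1)+1$ convex bodies of volume at least one in $\R^d$ can be split into $r$ parts whose convex hulls intersect in a set of volume at least $v(d,r)$. For $2d(r-1)$ bodies, no such constant exists.
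\end{thm}

The positive statement follows from a result that does not mention volume.

\begin{thm}[Tverberg Theorem for Homothets]\label{thm:hom}
There is a constant $\gamma=\gamma(d,r)>0$ such that any $n=2d(r-1)+1$ convex bodies $K_1,\dots,K_n$ in $\R^d$ can be split into $r$ parts so that the intersection of their convex hulls contains a translate of $\gamma K_i$ for some $i\in[n]$.
\end{thm}

Consequently, the volume in Theorem~\ref{thm:vol} may be replaced by the diameter or by any intrinsic volume of positive order. The example in Section~\ref{sec:example} shows that the number of bodies remains optimal.

These constants come from a compactness argument. They are not explicit and, unlike the bound in Proposition~\ref{prp:SXS}, they depend on $r$. Both drawbacks disappear if we allow a constant factor more bodies.

\begin{thm}[Uniform Volume Bound with $4dr$ Bodies]\label{thm:unif}
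Any $4dr$ convex bodies of volume at least one in $\R^d$ can be split into $r$ parts whose convex hulls intersect in a set of volume at least $d^{-Cd^3}$, where $C$ is an absolute constant.
\end{thm}

We could not combine the two features, and leave the following open.

\begin{conj}
In Theorem~\ref{thm:vol}, one may take $v(d,r)=d^{-Cd}$ with an absolute constant $C$.
\end{conj}

Our starting point is the method of \emph{witness sets} of Ivanov and Nasz\'odi \cite{IN}. They cover the sphere by finitely many witness sets, one for each colorful selection, and observe that the largest of them does not fit in a thin zone. We cover one of the bodies by witness sets, one for each partition. This reduces Theorem~\ref{thm:hom} to a statement about points. To prove that statement, we take an extremal partition, thin out its parts by a Steinitz-type lemma, and redistribute the points that were set free.

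Section~\ref{sec:witness} contains the reduction to points. Sections~\ref{sec:cones} and~\ref{sec:limits} prepare the tools for the statement about points, which is proved in Section~\ref{sec:main}. Section~\ref{sec:unif}, which is independent of the others, gives the proof of Theorem~\ref{thm:unif}.

\section{From convex bodies to points}\label{sec:witness}

\subsection{General notation}
A \emph{convex body} is a compact convex set with non-empty interior, and $\B$ is the Euclidean unit ball. We write $\pos$ and $\lin$ for the positive and the linear hull. The \emph{lineality space} of a closed convex set consists of the directions of the lines it contains. The \emph{core} of a convex set $Q$ at $p\in Q$ is
\[
\core(Q,p)=(Q-p)\cap(p-Q).
\]
Recall that $-I\subset dI$ for every compact convex $I\subset\R^d$ with centroid at the origin. We use the following result of \cite{INs}.

\begin{prp}[Quantitative Steinitz Theorem]\label{prp:QST}
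If $\conv Y\supset\B$, then the convex hull of some at most $2d$ points of $Y$ contains $\frac1{6d^2}\B$.
\end{prp}

Until Section~\ref{sec:unif}, we put $n=2d(r-1)+1$.

\subsection{The lower bound}\label{sec:example}
Let $w$ run over the $2d$ standard basis vectors and their negatives. For each $w$, take $r-1$ copies of $[0,Lw]+[-\varepsilon,\varepsilon]^d$, with $L$ so large that the volume is at least one. In any partition into $r$ parts and for every $w$, some part contains none of these $r-1$ copies, and so lies in the half-space $\langle x,w\rangle\leq\varepsilon$. Hence the intersection of the convex hulls lies in $[-\varepsilon,\varepsilon]^d$. This proves the second assertion of Theorem~\ref{thm:vol}.

\subsection{Proof of Theorems~\ref{thm:vol} and~\ref{thm:hom} via witness sets}
We derive both theorems from the following statement.

\begin{thm}\label{thm:points}
There is $c=c(d,r)\in(0,1)$ such that for any $x_1,\dots,x_n\in\R^d$ there are a partition of these points into $r$ parts, an index $i\in[n]$ and a point $p$ such that both $p$ and $p+c(x_i-p)$ lie in the convex hull of every part.
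\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
For a partition $\pi$ of $[n]$ into $r$ parts, let $I_\pi$ be the intersection of the convex hulls of the corresponding subfamilies. Define its \emph{witness set} by
\[
Z_\pi=\{x\st p+c(x-p)\in I_\pi\text{ for some }p\in I_\pi\}=\tfrac1cI_\pi+\bigl(1-\tfrac1c\bigr)I_\pi .
\]
The witness sets cover some $K_i$. Otherwise, we could choose $x_i\in K_i\setminus\bigcup_\pi Z_\pi$ for all $i$, contrary to Theorem~\ref{thm:points}. Thus $\vol(Z_\pi\cap K_i)\geq r^{-n}\vol K_i$ for some $\pi$ and $i$.

Fix a direction, and let $\omega(\cdot)$ denote the width in this direction. Every section of $K_i$ orthogonal to it has $(d-1)$-volume at most $d\vol K_i/\omega(K_i)$. Therefore
\[
\omega(K_i)\leq dr^n\omega(Z_\pi)\leq\tfrac{2dr^n}c\,\omega(I_\pi).
\]
Place the origin at the centroid of $I_\pi$. As the direction was arbitrary,
\[
K_i-K_i\subset\tfrac{2dr^n}c(I_\pi-I_\pi)\subset\tfrac{2d(d+1)r^n}c\,I_\pi .
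\]
Since $K_i-K_i$ contains a translate of $K_i$, the proof is complete.
\end{proof}

Theorem~\ref{thm:vol} follows with $v(d,r)=\gamma^d$.

\section{Two lemmas on cones}\label{sec:cones}

Steinitz's theorem states that a set positively spanning $\R^m$ has a subset of at most $2m$ vectors that does so. Our first lemma says that each degree of freedom of a generic point saves one vector. It is in the spirit of Reay \cite{Re}; Dillon \cite{Di} uses generic points similarly to reduce parts to simplices.

\begin{lem}\label{lem:steinitz}
Let $Y\subset\R^{m+1}$ be a finite family with no non-trivial non-negative linear dependence, and let $\Sigma$ be a subspace of dimension $\sigma+1\leq m$. For every $v\in\Sigma\cap\inter\pos Y$ outside finitely many proper subspaces of $\Sigma$, there is $P\subset Y$ with $|P|\leq2m-\sigma$ and $v\in\inter\pos P$.
\end{lem}
\begin{proof}
We may assume that every subspace which is spanned by members of $Y$ and contains $v$ also contains $\Sigma$. Take $y\in Y\setminus\Sigma$. The cone $\pos Y$ has no lines, so $v-\lambda y$ lies on its boundary for some $\lambda>0$. Carath\'eodory's theorem in a facet gives a linearly independent $B\subset Y$ with $y\in B$ and $v\in\relint\pos B$. Since $\lin B$ contains $\Sigma$ and $y$, we have $|B|\geq\sigma+2$.

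The family $Y$ positively spans $\R^{m+1}/\lin B$, and at most $2(m+1-|B|)$ of its members suffice for this. Together with $B$, they form $P$.
\end{proof}

Let $Y_i$, $i\in J$, be finite families of vectors, each with sum zero. They satisfy \emph{Rado's condition} if $\dim\lin\bigcup_{i\in I}Y_i\geq|I|$ for all $I\subset J$. Let $\mathcal R_J$ be the set of \emph{rainbow combinations} $\sum_{i\in J}\lambda_iy_i$, where $\lambda_i\geq0$ and $y_i\in Y_i$.

The case $k=0$ of the next lemma is the balanced conic covering lemma of Ivanov \cite{Iv}. Our proof iterates the nearest point argument of B\'ar\'any \cite{Ba} and Roudneff \cite{Ro}.

\begin{lem}\label{lem:open}
Let $Y_i\subset E$, $i\in J$, satisfy Rado's condition. Let $\Pi\subset\R^k$ be a full-dimensional polyhedral cone without lines, and let $\varphi\colon\R^k\to E$ be linear. Assume that $\varphi(\R^k)$ and the $Y_i$ together span $E$, and that $k+|J|\geq\dim E$. Then the boundary of $\varphi(\Pi)+\mathcal R_J$ is contained in $\varphi(\partial\Pi)+\mathcal R_J$.
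\end{lem}
\begin{proof}
We use induction on $|J|$. Both sets are closed, being finite unions of polyhedral cones. If the claim fails, there is $w\notin\varphi(\Pi)+\mathcal R_J$ with a nearest point $z$ in this set such that $z\notin\varphi(\partial\Pi)+\mathcal R_J$. Put $\nu=w-z$.

Consider any representation $z=\varphi(a)+\sum\lambda_iy_i$. Since $a\in\inter\Pi$, we have $\nu\perp\varphi(\R^k)$. If $\lambda_i>0$, then $\nu\perp y_i$. If $\lambda_i=0$, then $\langle\nu,\cdot\rangle\leq0$ on $Y_i$, and so $\nu\perp Y_i$. Let $J'=\{i\st\nu\perp Y_i\}$. Then $J'\neq J$ by the spanning assumption, and in every representation of $z$ we have $\lambda_i>0$ for all $i\notin J'$.

Fix one representation, and put
\[
\Pi'=\Pi\times[0,\infty)^{J\setminus J'}\subset\R^{k'},\qquad \varphi'(a,\lambda)=\varphi(a)+\sum_{i\notin J'}\lambda_iy_i .
\]
Let $E'\subset\nu^\perp$ be spanned by $\varphi'(\R^{k'})$ and the $Y_i$, $i\in J'$. Then $k'+|J'|>\dim E'$. By Rado's condition, $\varphi'$ has a non-trivial kernel modulo $\lin\bigcup_{i\in J'}Y_i$. Since $\Pi'$ has no lines, some linear functional $\ell$ is non-negative on $\Pi'$ and does not vanish on this kernel.

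The map $(\varphi',\ell)$ and the families $Y_i\times\{0\}$, $i\in J'$, satisfy the assumptions of the lemma in $E'\times\R$. Take the least $s$ such that $(z,s)\in(\varphi',\ell)(\Pi')+\mathcal R_{J'}\times\{0\}$. This is a boundary point, so $z\in\varphi'(\partial\Pi')+\mathcal R_{J'}$ by induction. We have represented $z$ with $a\in\partial\Pi$, or with $\lambda_i=0$ for some $i\notin J'$. Both are impossible.
\end{proof}

\section{Limits of point configurations}\label{sec:limits}

In this section and the next, we assume that Theorem~\ref{thm:points} is false. For each $k\geq2$, choose a configuration $X$ of $n$ points for which it fails with $c=1/k$. Such configurations form an open set, so we may assume that any $d+1$ points of $X$ are affinely independent. We may also assume that
\begin{equation}\label{eq:start}
\conv A_r\cap\bigcap_{j<r}\inter\conv A_j\neq\emptyset\quad\text{for some partition }(A_1,\dots,A_r)\text{ of }X .
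\end{equation}
Indeed, by the theorems of Tverberg and Carath\'eodory, every configuration has $r$ disjoint subsets with intersecting convex hulls, each of size at most $d+1$ and the last of size at most $d$. Each choice of index sets defines a closed set of configurations, so we may take $X$ in the interior of one of them. Since $(r-1)(d+1)+d\leq n$, the first $r-1$ subsets extend to disjoint sets of $d+1$ points. Moving their points slightly into the resulting simplices gives \eqref{eq:start}.

\subsection{Frames}
Fix a free ultrafilter on the indices $k$. Limits are taken along it, and assertions are meant to hold for a set of indices belonging to it. We omit $k$ from the notation, and call an object \emph{fixed} if it does not depend on $k$. Subsets and partitions of $X$ are given by fixed index sets.

For positive numbers, $a\gg b$ means $a/b\to\infty$, and $a\gtrsim b$ means $a\geq cb$ for a fixed $c>0$. For origin-symmetric convex sets, $C\gtrsim C'$ means $C\supset cC'$ for a fixed $c>0$.

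A \emph{frame} is a choice of affine coordinates for each $k$. In a frame, $\lim Q$ denotes the set of limits of bounded sequences of points of a convex set $Q$. It is closed and convex. If $q\in\inter\lim Q$, then $Q$ contains a fixed ball around $q$, and hence
\begin{equation}\label{eq:interior}
\core(Q,q)\gtrsim\core(Q,p)\quad\text{for every bounded }p\in Q .
\end{equation}

A point $x\in X$ is \emph{near} if it is bounded, and \emph{far} otherwise. Put $v(x)=\lim(x,1)/|(x,1)|\in\R^{d+1}$. For a far point, $v(x)=(u(x),0)$, and we call $u(x)$ its \emph{direction}. For $A\subset X$, put
\[
L(A)=\lim\conv A,\qquad K(A)=\lim\pos(A\times\{1\}).
\]
Then $q\in L(A)$ if and only if $(q,1)\in K(A)$. Since $v(A)\subset K(A)$, the directions of the far points of $A$ are recession directions of $L(A)$.

If the vectors $v(A)$ have no non-trivial non-negative dependence, then $K(A)=\pos v(A)$, because the coefficients in a bounded combination of the normalized vectors stay bounded. In general $K(A)$ is larger: a segment with far endpoints may pass through the origin. The coefficients of near points always stay bounded, so $K(A)=K(G)+\pos v(A)$, where $G$ is the set of far points of $A$.

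\begin{lem}\label{lem:simplex}
If $K(G)\neq\bigcup_{x\in G}K(G\setminus\{x\})$, then $K(G)$ is a polyhedral cone of dimension $|G|$, and its relative boundary is contained in $\bigcup_{x\in G}K(G\setminus\{x\})$.
\end{lem}
\begin{proof}
Let $\kappa\in K(G)$ lie outside the union. By Carath\'eodory's theorem, the cone $\pos(G\times\{1\})$ is simplicial. Its points converging to $\kappa$ stay at a fixed distance from its relative boundary. Pass to the limit in its linear hull and in its inner unit normals. The resulting inequalities are strict at $\kappa$, so they define a cone of dimension $|G|$, which equals $K(G)$. A point at which one of them is an equality is a limit of relative boundary points.
\end{proof}

\subsection{States}
Let $e$ be a vector depending on $k$, possibly zero, which we call the \emph{padding}. We only use frames in which $e$ is bounded, and write $\bar e=\lim e$. For a partition $\pi=(A_1,\dots,A_r)$ of $X$, put
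\[
Q_1=\conv A_1+[-e,e],\qquad Q_j=\conv A_j\quad(1<j<r),\qquad I_\pi=\bigcap_{j\in[r]}\conv A_j .
\]
If $I_\pi\neq\emptyset$, let $p_\pi$ be its centroid, and define
\[
C_j(\pi)=\core(Q_j,p_\pi),\qquad W_\pi=\bigcap_{j<r}C_j(\pi),\qquad\Theta_e(\pi)=\prod_{j<r}\vol C_j(\pi).
\]
Volumes are measured in the original coordinates. Put $\Theta=\max_\pi\Theta_0(\pi)$, which is positive by \eqref{eq:start}. By the property of the centroid, every $p\in I_\pi$ satisfies
\begin{equation}\label{eq:centroid}
\core(Q_j,p)\subset(d+1)C_j(\pi),\qquad p-p_\pi\in dW_\pi .
\end{equation}

\begin{dfn}
In a given frame, let $q\in L(A_r)$, and let $q\in\inter L(A_j)$ for $1<j<r$. The pair $(\pi,q)$ is a \emph{full state} if $q\in\inter L(A_1)$. It is a \emph{flat state} if $L(A_1)$ spans a hyperplane $H$ transversal to $\bar e$, $q\in\relint L(A_1)$, and $L(A_r)$ has points strictly on both sides of $H$. In the flat case, we say that $x\in X$ is \emph{off} $H$ if $v(x)\notin\widehat H=\lin(H\times\{1\})$.
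\end{dfn}

The choice of $X$ enters only through the following fact:
\begin{equation}\label{eq:end}
\text{\emph{the last part of a full state contains no near point.}}
\end{equation}
Indeed, let $x\in A_r$ be near, and let $p\in\conv A_r$ tend to $q$. Then $p$ and $p+c(x-p)$ lie in $I_\pi$ for a fixed $c>0$.

We will often use the next observation without mention. Suppose that all the conditions of a flat state hold, except that $L(A_1)$ contains both a neighborhood of $q$ in $H$ and a point outside $H$. Then $L(A_1)$ contains a half-ball centered at $q$. Moving $q$ slightly towards any point of $L(A_r)$ on that side of $H$ gives a full state.

A frame is \emph{adapted} to $\pi$ if $p_\pi$ and $W_\pi$ are bounded and $W_\pi\gtrsim\B$. In this case, the lineality spaces $V_j$ of the sets $L(A_j)$ satisfy
\begin{equation}\label{eq:nolines}
V_1\cap\dots\cap V_{r-1}=\{0\}.
\end{equation}
Moreover, a fixed vector lies in $V_j$ if and only if its norm with respect to $C_j(\pi)$ tends to zero.

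\begin{lem}\label{lem:state}
Let $(\pi,q)$ be a state.
\begin{enumerate}
\item We have $I_\pi\neq\emptyset$ and $\core(Q_j,q)\subset2(d+1)C_j(\pi)$. If the state is full, then the sets $C_1(\pi)$ with and without padding are comparable, and so $\Theta_0(\pi)\gtrsim\Theta_e(\pi)$.
\item If the state is flat, then $\pi$ also has a state in an adapted frame. Near points remain near in that frame. If the new state is flat, then points off $H$ remain off the new hyperplane.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We claim that $I_\pi$ meets every fixed neighborhood of $q$. This is clear for a full state. For a flat state, take a segment in $\conv A_r$ close to $q$, whose endpoints have limits on opposite sides of $H$. It is covered by the two closed sets $\conv A_1\pm[0,\infty)e$ and meets both. Hence it meets their intersection $\conv A_1$, which proves the claim. The inclusion now follows from \eqref{eq:centroid}. For a full state, \eqref{eq:centroid} without padding gives $\core(\conv A_1,p_\pi)\gtrsim[-e,e]$, which yields the last assertion.

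(2) Choose a frame with $p_\pi=0$ and $\B\subset W_\pi\subset\sqrt d\,\B$, and denote limit sets in it by $L'$. By (1) and \eqref{eq:centroid}, the affine map from the old coordinates to the new ones is bounded. Let $g$ be its limit; it maps each $L(A_j)$ into $L'(A_j)$. Near points remain near, and $e$ has a limit $\bar e'$. The origin lies in every $L'(A_j)$, and in the interiors of $L'(A_1)+[-\bar e',\bar e']$ and of $L'(A_j)$, $1<j<r$.

If $L'(A_1)$ lies in a hyperplane $H'$, then $H'$ is transversal to $\bar e'$, and $g^{-1}(H')=H$. Thus $(\pi,0)$ is a flat state with the required properties.

Suppose that $L'(A_1)$ has interior points but there is no full state. Then some non-zero linear function $f$ is non-negative on $L'(A_1)$ and non-positive on $\bigcap_{j>1}L'(A_j)$. Necessarily $f(\bar e')\neq0$, so $f\circ g$ is not constant. It vanishes at $q$, hence on $H$, and it is non-positive on $L(A_r)$ near $q$. This contradicts the definition of a flat state.
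\end{proof}

\subsection{Thinning out a part}

\begin{lem}\label{lem:thin}
Let $A\subset X$ and $Q=\conv A+[-e,e]$. Assume that either $e=0$, or $\bar e\neq0$ and neither of $\pm\bar e$ is a recession direction of $L(A)$. Let $q\in\relint L(A)\cap\inter\lim Q$, let $V$ be the lineality space of $L(A)$, and let $S\subset\R^d$ be a subspace. Put
\[
m=d-\dim\R\bar e,\qquad\sigma=\dim\bigl((S+V+\R\bar e)/(V+\R\bar e)\bigr).
\]
If $\sigma=m$, then $A$ contains a near point. If $\sigma<m$, then for almost every $q'\in q+S$ close to $q$ there are $P\subset A$, a point $q''\in(q'+\R\bar e)\cap\relint L(P)$ and a fixed $c>0$ such that
\[
|P|\leq2m-\sigma\qquad\text{and}\qquad q''+c\core(Q,q)\subset\conv P+[-e,e].
\]
\end{lem}
\begin{proof}
Let $q=0$. Choose a linear map $N_k$ with $\B\subset N_k\core(Q,0)\subset\sqrt d\,\B$. These maps are bounded, and their limit $N$ has kernel $V$. They define a second frame, in which we write $L'$, $K'$ and $v'$.

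In the second frame, the limit of $Q$ contains $\B$. It contains no line, since the core is bounded. If $e\neq0$, it contains no ray in either direction $\pm N\bar e$, since such a ray would give a ray in the direction $\pm\bar e$ in the first frame. It follows that the vectors $v'(A)$ have no non-trivial non-negative dependence, even modulo $(N\bar e,0)$. In particular, $K'(P)=\pos v'(P)$ for all $P\subset A$.

If $\sigma=m$, then $V=\{0\}$, so the two frames have the same near points. One of them lies in $A$, because $(0,1)\in\pos v'(A)$.

If $\sigma<m$, apply Lemma~\ref{lem:steinitz} modulo $(N\bar e,0)$ to the family $v'(A)$, the subspace $NS\times\R$ and the vector $(Nq',1)$. We obtain $P$ of the required size and $q''\in q'+\R\bar e$ such that $Nq''$ lies in $\relint L'(P)$ and in the interior of $L'(P)+[-N\bar e,N\bar e]$. This gives the inclusion.

If $L'(P)$ has interior points, then $q''\in\inter L(P)$. Otherwise $L(P)\subset N^{-1}L'(P)$ lies in a hyperplane through $q''$ transversal to $\bar e$. In this case, the inclusion shows that $q''\in\relint L(P)$.
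\end{proof}

\subsection{Redistributing far points}\label{sec:redistribute}
Let $\pi$ have a state in an adapted frame, and write $C_j=C_j(\pi)$. For $j<r$, call $P_j\subset A_j$ \emph{good at} $q_j$ if $q_j\in\relint L(P_j)$ and, for a fixed $c>0$, the set $q_j+cC_j$ lies in $\conv P_j$ (in $\conv P_1+[-e,e]$ if $j=1$). The lineality space of $L(P_j)$ is then $V_j$. Suppose that such $P_j$ and $q_j$ are given, and put $R=X\setminus\bigcup_{j<r}P_j$.

We encode the ways to redistribute $R$ by a variant of Sarkaria's construction \cite{Sa}. In the space $\R\times\prod_{j<r}(\R^d/V_j)$, put
\[
b=(1;q_1,\dots,q_{r-1}),\qquad\Delta(y,h)=(h;y,\dots,y),
\]
and let $\iota_j(y)$ have $y$ in the $j$th quotient and zeros elsewhere. For a subspace $S\subset\R^d$, put
\[
E_S=\R\times\prod_{j<r}(S+V_j)/V_j,\qquad N_S=\sum_{j<r}\dim\bigl((S+V_j)/V_j\bigr)=\dim E_S-1 .
\]
To a far point $x$ we assign the following family, whose sum is zero:
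\[
Y_x=\{\Delta v(x),\,-\iota_1u(x),\,\dots,\,-\iota_{r-1}u(x)\}.
\]

Let $G,F,T\subset R$ be disjoint, with $T$ consisting of far points. Let $a$ be a non-negative combination of vectors $v(x)$ with $x\in R\setminus(G\cup F\cup T)$; unless stated otherwise, $a=0$. A \emph{solution} is an identity
\begin{equation}\label{eq:solution}
b=\Delta\Bigl(a+\kappa+\sum_{x\in F}\mu_xv(x)\Bigr)+\sum_{x\in T}\lambda_xy_x,\qquad\kappa\in K(G),\quad\mu_x,\lambda_x\geq0,\quad y_x\in Y_x .
\end{equation}
It defines a partition $\pi'=(A_1',\dots,A_r')$. A point $x\in T$ with $\lambda_x>0$ and $y_x=-\iota_ju(x)$ joins $P_j$, and the other points of $R$ form $A_r'$. It also defines a point $q'\in L(A_r')$ by
\[
(q',1)=a+\kappa+\sum_{x\in F}\mu_xv(x)+\sum_{x\in T\cap A_r'}\lambda_xv(x).
\]
By \eqref{eq:solution}, $q'\in q_j+V_j+\sum_{x\in T\cap A'_j}\lambda_xu(x)$ for all $j<r$. Give each such $x$ the weight $\lambda_x/|x|\to0$ in a convex combination with $P_j$. This shows that
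\begin{equation}\label{eq:keep}
L(A_j')\supset L(P_j)+q'-q_j\qquad\text{and}\qquad Q_j'\supset q'+\tfrac c2C_j .
\end{equation}
So $(\pi',q')$ is a full state if $L(P_1)$ has interior points. Otherwise, $\pi'$ has a state at or arbitrarily close to $q'$, provided that $L(A_r')$ has points on both sides of the hyperplane through $q'$ parallel to $L(P_1)$. In both cases $C_j(\pi')\gtrsim C_j$.

We call the system \eqref{eq:solution} \emph{tight} if it has a solution, but has none after any point is deleted from $G$ or from $F$.

\begin{lem}\label{lem:move}
Let \eqref{eq:solution} be tight, and put $U=\Delta\bigl(\lin(K(G)\cup v(F))\bigr)$. Then $\dim U=|G|+|F|$, and the following hold.
\begin{enumerate}
\item Suppose that the families $Y_x$, $x\in T$, violate Rado's condition modulo $U$, and that every solution gives a state as above. Then some solution gives a partition with $\Theta_e(\pi')\gg\prod_{j<r}\vol C_j$.
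\item Suppose that they satisfy Rado's condition modulo $U$, and let $E$ be a subspace containing them and $U$. Then $|G|+|F|+|T|\leq\dim E$. In the case of equality, the system remains solvable when any sufficiently small vector of $E$ is added to $b$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:simplex}, $\Pi=K(G)\times[0,\infty)^F$ is a polyhedral cone of dimension $|G|+|F|$, and no solution has $(\kappa,\mu)$ on its relative boundary. Consider $\varphi(\kappa,\mu)=\Delta(\kappa+\sum\mu_xv(x))$ on $\lin\Pi$. A vector in its kernel lies in the lineality space of $\Pi$, since otherwise it would lead from a solution to the relative boundary. Hence it has $\mu=0$ and $\kappa=(y,0)$ with $y\in\bigcap_jV_j$. By \eqref{eq:nolines}, $\varphi$ is injective.

Let $J\subset T$ satisfy Rado's condition modulo $U$ and span exactly $|J|$ dimensions modulo $U$. Apply Lemma~\ref{lem:open} after factoring out the lineality space of $\Pi$ and its image. We see that, starting from any solution, every small change in $U+\lin\bigcup_{x\in J}Y_x$ can be compensated by choosing $\kappa$, $\mu$ and the terms indexed by $J$ anew. This proves (2).

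For (1), let $J\cup\{x\}$ be a minimal set violating Rado's condition. Then $J$ is as above, and $Y_x\subset U+\lin\bigcup_{y\in J}Y_y$. The set of values of the term $\lambda_xy_x$ that can be compensated is both open and closed in the connected set $[0,\infty)Y_x$. So this term may be prescribed arbitrarily.

By \eqref{eq:nolines}, $u(x)\notin V_j$ for some $j<r$. Prescribe $y_x=-\iota_ju(x)$ and $\lambda_x=M$. As in \eqref{eq:keep}, we get
\[
Q_j'\supset q'+\tfrac c2C_j+[-Mu(x),Mu(x)].
\]
The norm of $u(x)$ with respect to $C_j$ has a positive limit. By Lemma~\ref{lem:state}(1), $\Theta_e(\pi')\geq c'M\prod_{l<r}\vol C_l$, with $c'>0$ independent of $M$. Since there are finitely many partitions, one of them occurs for arbitrarily large $M$.
\end{proof}

The set of vectors $b$ for which \eqref{eq:solution} is solvable is closed. Thus, in the equality case of (2), we may move $b$ along a whole segment parallel to $E$, provided that the system is tight wherever it is solvable on that segment.

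\section{Proof of Theorem~\ref{thm:points}}\label{sec:main}

The plan is to thin out a partition with $\Theta_0(\pi)=\Theta$ until the freed points violate Rado's condition. The direct count misses this by exactly one point. We gain that point by letting the first part become flat, so we begin with flat states.

\subsection{Flat states}
Given a flat state, choose $d$ bounded points of $\conv A_1$ with affinely independent limits. An affine function $f$ with unit gradient that vanishes at these points will be called a \emph{height function}. Let $D$ be any fixed ball whose interior contains $q$ and the limits of these points.

\begin{lem}\label{lem:stretch}
Let $z\in A_r$ be a near point with limit in $H$. Then $\max_{D\cap\conv A_1}|f|=o(|f(z)|)$. Moreover, for another frame and padding, $\pi$ has a flat state in which $z$ is near and off the hyperplane, and all points off $H$ remain off the hyperplane.
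\end{lem}
\begin{proof}
Let $\delta$ be the maximum of $|f|$ on $\{z\}\cup(D\cap\conv A_1)$. Then $\delta\to0$. Also $\delta>0$, since $A_1\cup\{z\}$ has at least $d+1$ points. Regard $f$ as the vertical coordinate, and divide it by $\delta$.

In the new frame, $z$ is near. The limit of the last part contains a vertical line over a point as close to $q$ as we wish. This line lies in the interiors of the limits of the parts $A_j$, $1<j<r$. The limit of $D\cap\conv A_1$ contains a horizontal $(d-1)$-simplex and projects onto a neighborhood of $q$ in $H$.

If this limit had interior points, the vertical line would meet its interior, contrary to \eqref{eq:end}. So it is horizontal, and $\delta=|f(z)|$. We obtain the required flat state, with the new vertical unit vector as the padding.
\end{proof}

\begin{lem}\label{lem:step}
Let $(\pi,q)$ be a flat state in an adapted frame. Let $G_0\subset A_r$ be a set of far points such that $K(G_0)+\pos v(A_r)$ contains $(q,1)$ and vectors on both sides of $\widehat H$. Assume that $A_r$ contains two points off $H$, or a near point off $H$. Then one of the following holds.
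\begin{enumerate}
\item Some $\pi'$ with $\Theta_e(\pi')\gg\Theta_e(\pi)$ has a full state, or a flat state with hyperplane $H$, in this frame. Its last part contains all the points of $A_r$ that are near or off $H$.
\item The set $A_r$ has no near point, and there is a full state $(\pi',q')$ in this frame with $C_j(\pi')\gtrsim C_j(\pi)$ for $j<r$ and $(q',1)\in K(G_0)+\pos v(A'_r)$. Here $G_0$ may be replaced by a subset of it that lies in $A_r'$.
\item Only one point of $A_r$ is off $H$, and for some frame and padding there is a flat state whose last part contains a near point and has two points off its hyperplane.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Thinning out.} Choose $q\in H$ and sets $P_j\subset A_j$, good at $q$, with $\sum|P_j|$ minimal subject to
\[
(q,1)\in\mathcal M=K(G_0)+\pos v(R),\qquad R=X\setminus\textstyle\bigcup_{j<r}P_j .
\]
Since $\mathcal M$ has vectors on both sides of $\widehat H$, we may move $q$ slightly in $H$ so that $(q,1)\in\relint\mathcal M$. Take $q$ as the origin, write $\lin\mathcal M=S'\times\R$, and put $S=S'\cap H$. Then $(q',1)\in\mathcal M$ for all $q'\in S$ close to $q$.

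Put $\sigma_j=\dim((S+V_j)/V_j)\leq d-1$. If $\sigma_1=d-1$, then $q\in\inter L(R)$, and $P_1$ has a near point by Lemma~\ref{lem:thin}. Exchanging the roles of $P_1$ and $R$ then contradicts \eqref{eq:end}. So $\sigma_1<d-1$. Lemma~\ref{lem:thin} and minimality give $|P_1|\leq2(d-1)-\sigma_1$ and $|P_j|\leq2d-\sigma_j$ for $1<j<r$. Hence, for $E=E_S+\Delta(\lin\mathcal M)$,
\begin{equation}\label{eq:flatcount}
|R|\geq N_S+3\qquad\text{and}\qquad\dim E\leq N_S+2 .
\end{equation}

\emph{A tight system.} If $R$ has near points, fix a height function $f$ for $P_1$, and let $z$ be a near point of $R$ with the least $|f(z)|$. If $z$ is not off $H$ and only one point of $A_r$ is off $H$, then Lemma~\ref{lem:stretch} gives (3). So we may assume that either $z$ exists and is off $H$, or two points of $R$ are off $H$.

Let $T_0$ be the set of far points of $R$ that are not off $H$; their directions lie in $S$. Consider the systems \eqref{eq:solution} with all $q_j=q$, $G\subset G_0$, $T=T_0\setminus G$ and $F\cap T_0=\emptyset$. If $z$ exists, require also that $z\notin F$ and $a=\lambda v(z)$ for some $\lambda>0$. Since $(q,1)\in\relint\mathcal M$, one of these systems is solvable. Take a solvable one with $|G|+|F|$ minimal. It is tight.

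Call the points of $G\cup F$, together with $z$, \emph{held}. If a held point $x$ is off $H$, then in every solution $(q',1)$ can be moved slightly in both directions $\pm v(x)$ without using new points. In that case every solution gives a state.

\emph{Case 1: every point of $R\setminus T_0$ is held.} Then some held point is off $H$. If $T$ violates Rado's condition modulo $U$, then Lemma~\ref{lem:move}(1) gives (1). Otherwise, Lemma~\ref{lem:move}(2) and \eqref{eq:flatcount} show that $z$ exists and that $|G|+|F|+|T|=\dim E$. By minimality, the system is tight for every $\lambda>0$ for which it is solvable. So it stays solvable as $\lambda\to\infty$. This is impossible: the first coordinate of $b$ is $1$, that of $\Delta v(z)$ is positive, and those of the other terms are non-negative.

\emph{Case 2: some $x\in R\setminus T_0$ is not held.} Take a solution, with its $\pi'$ and $q'$. There are three possibilities.

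If no held point is off $H$, then two points off $H$ are unused. If they are on opposite sides, move both to the first part. If they are on the same side, move one to the first part and shift $q'$ slightly towards the other. Either way, we get a full state.

If some held point is off $H$ and $x$ is off $H$, move $x$ to the first part. Again we get a full state.

If some held point is off $H$ and $x$ is not, then $x$ is near and $|f(z)|\leq|f(x)|\to0$. Move $x$ to the first part. The resulting state is not full, by \eqref{eq:end}. It is not flat either, by the first assertion of Lemma~\ref{lem:stretch} with $x\in D$. So this possibility does not occur.

We have obtained a full state whose last part contains all held points. By \eqref{eq:end}, $z$ does not exist, and (2) holds with the subset $G$ of $G_0$.
\end{proof}

\begin{prp}\label{prp:flat}
For any padding $e$, there is no flat state of any of the following types:
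\begin{enumerate}
\item[(I)] $A_r$ contains a near point, and two of its points are off $H$;
\item[(II)] $A_r$ contains a near point that is off $H$;
\item[(III)] two points of $A_r$ are off $H$, and $\Theta_e(\pi)\gg\Theta$.
\end{enumerate}
\end{prp}
\begin{proof}
We treat the types in this order. Note first that a full state has no near point in its last part, by \eqref{eq:end}, and cannot satisfy $\Theta_e\gg\Theta$, by Lemma~\ref{lem:state}(1).

Fix $e$. Among the finitely many partitions that have a state of the given type in some frame, choose $\pi$ with the largest $\Theta_e(\pi)$. By Lemma~\ref{lem:state}(2) and the preceding remark, $\pi$ has a flat state of the same type in an adapted frame. Apply Lemma~\ref{lem:step}, with $G_0$ the set of far points of $A_r$.

In outcome (1), the state of $\pi'$ cannot be full, so it is of the same type, contrary to the choice of $\pi$. Outcome (2) can occur only for type (III), and gives a full state with $\Theta_e(\pi')\gg\Theta$. Outcome (3) can occur only for type (II), and gives a state of type (I).
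\end{proof}

\subsection{Full states}

\begin{prp}\label{prp:far}
If there is a full state in a frame, then all points of $X$ are far in that frame.
\end{prp}
\begin{proof}
Let $z$ be near. By \eqref{eq:end}, it is not in the last part. Relabel the parts so that the former last part is $A_1$ and $z\in A_r$. There is a bounded $p\in\conv A_1$ such that the convex hull of every other part contains a ball of fixed radius around $p$. By the choice of $X$, $p\neq z$.

By Proposition~\ref{prp:QST}, we may reduce each $A_j$, $1<j<r$, to at most $2d$ points, keeping such a ball. By Carath\'eodory's theorem, we may reduce $A_1$ and $A_r$ to vertex sets of simplices that contain $p$ in their relative interiors. For $A_r$, we do this by extending the segment from $z$ through $p$ to the boundary, so that $z$ is a vertex and has weight $\gtrsim1$.

At least $n-2d(r-2)-(d+1)=d$ points now lie outside $A_2,\dots,A_r$. If $|A_1|<d$, enlarge $A_1$ to $d$ points. The two simplices intersect, so their union affinely spans $\R^d$ by general position. Hence an arbitrarily small shift of $p$ within $\conv A_r$ puts it in the relative interior of the enlarged $\conv A_1$. Add all unused points to $A_r$.

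Take the padding $e=z-p$. By general position, $W=\bigcap_{j<r}\core(Q_j,p)$ has interior points, and $W\gtrsim[-e,e]$. Pass to a frame with $p=0$ and $\B\subset W\subset\sqrt d\,\B$. In it, $z$ is near, $L(A_r)$ contains $\pm c\bar e$ for some $c>0$, and $L(A_1)+[-\bar e,\bar e]$ is a neighborhood of $0\in L(A_1)$.

If $L(A_1)$ has interior points, then arbitrarily small multiples of $\bar e$ lie in its interior, contrary to \eqref{eq:end}. Otherwise we have a flat state of type (II).
\end{proof}

\subsection{Completion of the proof}
Start with zero padding. Take $\pi_0$ with $\Theta_0(\pi_0)=\Theta$, and fix a frame adapted to it. In this frame $\pi_0$ has a full state, so all points are far by Proposition~\ref{prp:far}.

Call a partition $\pi$ \emph{large} if it has a state in this frame and $C_j(\pi)\gtrsim C_j(\pi_0)$ for all $j<r$. For a large $\pi$, either $\Theta_e(\pi)\gg\Theta$, or also $C_j(\pi_0)\gtrsim C_j(\pi)$ for all $j$. In the latter case, the frame is adapted to $\pi$ by \eqref{eq:centroid}. By Lemma~\ref{lem:state}(1), this is always so if $\pi$ has a full state, and then being large does not depend on the padding.

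Choose a large $\pi$, a full state $(\pi,q)$ and a set $G\subset A_r$ with $(q,1)\in K(G)+\pos v(A_r)$, so that $|G|$ is as small as possible.

\medskip\noindent\emph{Step 1: the count is exact.}
As in Lemma~\ref{lem:step}, choose $q$ and sets $P_j\subset A_j$, good at $q$, with $\sum|P_j|$ minimal subject to $(q,1)\in\mathcal M=K(G)+\pos v(R)$. We may assume that $(q,1)\in\relint\mathcal M$ and $q=0$. Write $\lin\mathcal M=S\times\R$. There are no near points, so Lemma~\ref{lem:thin} gives $|P_j|\leq2d-\dim((S+V_j)/V_j)$. Thus
\[
|R|\geq N_S+1=\dim E_S .
\]

Consider \eqref{eq:solution} with $F=\emptyset$ and $T=R\setminus G$. It is solvable when all $q_j=0$. By the choice of $G$, it is tight whenever it is solvable and each $P_j$ is good at $q_j$. By Lemma~\ref{lem:move}(1) and the definition of $\Theta$, the set $T$ satisfies Rado's condition modulo $U$. So we are in the equality case of Lemma~\ref{lem:move}(2), with $E=E_S$.

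\medskip\noindent\emph{Step 2: choosing the padding.}
The cone $K(G)$ contains a vector with positive last coordinate, although all points of $G$ are far. Hence their directions have a non-trivial non-negative dependence. Let $e\in S$ be a direction that occurs in it with a positive coefficient. By \eqref{eq:nolines}, we may relabel the first $r-1$ parts so that $e\notin V_1$.

Neither of $\pm e$ is a recession direction of $L(P_1)$. Otherwise, Step~1 would let us move $q_1$ to $\pm Me$ for any $M$. The core of $\conv P_1$ at that point contains $cC_1+[-\frac M2e,\frac M2e]$, with $c$ independent of $M$. As in the proof of Lemma~\ref{lem:move}, we would obtain a partition with $\Theta_0\gg\Theta$.

From now on, $e$ is the padding. By its choice, $G$ has points on both sides of every hyperplane transversal to $e$.

\medskip\noindent\emph{Step 3: the system stays tight.}
Let $P_j'\subset P_j$ be good at $q_j$, now with the padding $e$, and put $R'=X\setminus\bigcup_{j<r}P_j'$. Suppose that \eqref{eq:solution} is solvable with $G$, $F=\emptyset$ and $T'=R'\setminus G$. We claim that it is tight, and that $T'$ satisfies Rado's condition modulo $U$.

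Every solution, with $G$ or with a subset of $G$, leaves $G$ in the last part. So it gives a large partition with a state that is either full, or flat with two points of the last part off $H$. By Lemma~\ref{lem:state}(1) and Proposition~\ref{prp:flat}(III), such a partition never has $\Theta_e\gg\Theta$. In particular, the frame is adapted to it.

Suppose that a solution uses a proper subset $G_0$ of $G$. If the resulting state is full, this contradicts the choice of $G$. If it is flat, apply Lemma~\ref{lem:step}. Outcome (1) is excluded as in the previous paragraph, outcome (3) does not apply, and outcome (2) contradicts the choice of $G$. So the system is tight, and Lemma~\ref{lem:move}(1) gives Rado's condition.

\medskip\noindent\emph{Step 4: one more point.}
Choose $P_j'\subset P_j$, good at $q_j$, with $\sum|P_j'|$ minimal subject to the following condition: \eqref{eq:solution} is solvable with $G$, $F=\emptyset$, the set $T$ of Step~1, and some $a\in\pos v(R'\setminus R)$. All such systems are tight by Step~3. Put $S'=S+\lin u(R'\setminus R)$.

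By Step~1, each $q_j$ may be moved slightly and independently along $S$. By increasing $a$, we may move all of them simultaneously along $\pos u(R'\setminus R)$. Thus we may add to all $q_j$ a small generic vector from an open cone in $S'$. Since $e\in S$, we may then correct $q_1$ by a small multiple of $e$, so that $P_1'$ is good at it. After that, we may move $q_1$ along $\R e$ to any point at which a subset of $P_1'$ is good. Indeed, $P_1'$ is good at all intermediate points, so tightness persists.

Therefore Lemma~\ref{lem:thin} and minimality give
\[
|P_j'|\leq2d-\sigma_j\quad(1<j<r),\qquad|P_1'|\leq2(d-1)-(\sigma_1-1),
\]
where $\sigma_j=\dim((S'+V_j)/V_j)$. Summing, we obtain
\[
|R'|\geq N_{S'}+2>\dim E_{S'} .
\]
On the other hand, Step~3 and Lemma~\ref{lem:move}(2) give $|R'|=|G|+|T'|\leq\dim E_{S'}$. This contradiction completes the proof of Theorem~\ref{thm:points}.\qed

\section{A bound independent of the number of parts}\label{sec:unif}

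With more bodies at our disposal, thinning out and redistributing can be done with explicit constants.

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Put $k=\lfloor r/7\rfloor$ and $s=r+k$. Then $(3d+1)s\leq4dr$ and $s\leq8(k+1)$.

Consider a point $p$, disjoint subfamilies $\mathcal F_1,\dots,\mathcal F_s$ of at most $2d$ bodies each, and positive definite matrices $S_j$ with $p+S_j^{1/2}\B\subset\conv\bigcup\mathcal F_j$. Such data exist by the theorems of Tverberg and Carath\'eodory, applied to interior points of the bodies. By compactness, we may choose them with $\prod_j\det S_j$ maximal. Let $p=0$.

Put $\theta=\frac{k+1}{2d}$. Since $0<\theta<s$, the function $\sum_j\log\det(M+S_j)-\theta\log\det M$ attains its minimum over positive definite $M$. Choose linear coordinates in which the minimizer is $\id$. Then
\begin{equation}\label{eq:iso}
\sum_{j\in[s]}(\id+S_j)^{-1}=\theta\,\id .
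\end{equation}
Taking traces, we see that at most $k$ of the matrices $S_j$ have an eigenvalue less than one. Hence at least $r$ of the convex hulls contain $\B$. It remains to show that one of the bodies lies in $\rho\B$ with $\rho\leq d^{Cd^2}$, since the volume of $\B$ in the original coordinates is then at least $\rho^{-d}$.

Suppose that no body lies in $\rho\B$. In each of the at least $(d+1)s$ unused bodies, take a point outside $\rho\B$ and project it radially onto the boundary of $\rho\B$. Among these projections there are $s$ disjoint groups, of at most $d+1$ points each, whose convex hulls share a point $q$.

The convex hull of the origin and any one group contains a segment $\frac q2+[-w,w]$ with $|w|=\frac\rho{4(d+1)}$. Indeed, if $|q|\geq\rho/2$, take $w$ parallel to $q$. Otherwise, take $w$ parallel to $y-q$, where $y$ has weight at least $\frac1{d+1}$ in the representation of $q$.

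If we add the bodies of this group to $\mathcal F_j$, the new convex hull contains $\frac q4+\frac12(S_j+w\otimes w)^{1/2}\B$. By Proposition~\ref{prp:QST}, we can return to $2d$ bodies at the cost of shrinking this ellipsoid by the factor $6d^2$. By the concavity of the logarithm,
\[
\log\frac{\det(S_j+w\otimes w)}{\det S_j}=\log\bigl(1+\langle S_j^{-1}w,w\rangle\bigr)\geq\frac{\langle(\id+S_j)^{-1}w,w\rangle}{|w|^2}\log(1+|w|^2).
\]
Match the groups with the subfamilies uniformly at random. By \eqref{eq:iso}, the expected sum of the right-hand sides is $\theta\log(1+|w|^2)$. Maximality now yields
\[
\theta\log\Bigl(1+\frac{\rho^2}{16(d+1)^2}\Bigr)\leq2ds\log(12d^2).
\]
Since $s/\theta\leq16d$, we conclude that $\log\rho=O(d^2\log d)$, as required.
\end{proof}

\end{document}
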